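\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{A triangle inequality for areas, and Monsky polynomials of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the facets of a family of simplices in $\C^n$ cancel up to translation. We prove that the $n$th roots of the absolute values of their volumes satisfy the triangle inequality, and we prove the ultrametric analogue over every non-archimedean field. In the plane the inequality is sharp. We use it to extend the theory of area polynomials from the square to triangulated surfaces of any genus, and to bound the roots and coefficients of these polynomials. It follows that an area relation of degree $d$ in $N$ variables yields a Monsky polynomial of degree less than $6Nd$ with nonnegative integer coefficients. The positivity conjecture of Abrams and Pommersheim predicts degree $d$ for triangulations of a square. We prove this for an infinite class whose degrees can be exponentially large.
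\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Monsky \cite{monsky} showed that, in any dissection of the unit square into triangles, some integer polynomial in the areas equals $1/2$. In particular the areas cannot all be $1/N$ with $N$ odd. Following a question of Buhler, Abrams and Pommersheim \cite{AP1} fixed a combinatorial triangulation $T$ of a square and considered all of its drawings in $\C^2$ with a parallelogram as boundary. They proved that the areas $A_1,\dots,A_N$ satisfy exactly one irreducible homogeneous relation $p(T)=0$.

We use their later terminology. Put $\s=A_1+\dots+A_N$. We call $p(T)$ the \emph{area polynomial}. A homogeneous integer polynomial $f$ is a \emph{Monsky polynomial} if $f=\frac12\s^{\deg f}$ in every drawing.

Much is known about the arithmetic of $p(T)$. If its degree is $d$, then it is congruent to $\s^d$ modulo $2$ \cite{AP2}, and each $A_i^d$ has coefficient $\pm1$ \cite{AP4}. The irreducible factors of its specializations to $l$ variables lie in a finite list depending only on $l$, the $l$th volume of the \emph{area encyclopedia} \cite{AP3}.

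The size of $p(T)$ is less well understood. Write $F\ll G$ if each coefficient of $F$ is bounded in absolute value by the corresponding coefficient of $G$, and call a form $q$ of degree $d$ \emph{small} if $q\ll\s^d$. The \emph{positivity conjecture} of \cite{AP2} says that $p(T)$ is small. Equivalently, the two Monsky polynomials $\frac12(\s^d\pm p(T))$ have nonnegative coefficients. To bound the coefficients of $p(T)$ one would like to bound its complex roots, and this raises the following question.

\begin{question}\label{q:main}
In a complex drawing, how large can the area of one triangle be, given the areas of the others?
\end{question}

The question is not special to squares. A polygon is \emph{balanced} if, in each direction, its oriented sides add up to zero. Stein \cite{stein} conjectured that a balanced polygon cannot be cut into an odd number of triangles of equal area. Rudenko \cite{rudenko} recast this as a problem about flows on cubic graphs and settled the case of rational coordinates, and Krachun \cite{krachun} recently proved the full conjecture. The extremal configuration for Question \ref{q:main} turns out to be a balanced polygon.

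\begin{example}\label{ex:stairs}
Cut a staircase with steps of sizes $x_2,\dots,x_N$ as in Figure \ref{fig:stairs}. The small triangles have areas $A_i=x_i^2/2$, and the large one has area $A_1=(x_2+\dots+x_N)^2/2$. Thus
$$\sqrt{A_1}=\sqrt{A_2}+\dots+\sqrt{A_N}.$$
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.9]
\draw (0,0)--(4,0)--(4,1.2)--(2.8,1.2)--(2.8,2.8)--(1.2,2.8)--(1.2,4)--(0,4)--cycle;
\draw (0,4)--(4,0);
\draw (1.2,1.2) node{$A_1$};
\draw (.85,3.65) node{$A_2$};
\draw (2.35,2.35) node{$A_3$};
\draw (3.65,.85) node{$A_4$};
\end{tikzpicture}
\caption{A balanced polygon cut into four triangles.}
\label{fig:stairs}
\end{center}
\end{figure}

\subsection{Results}
Our main result, Theorem \ref{thm:main}, holds in every dimension $n\ge2$. If the facets of simplices $\D_1,\dots,\D_N$ in $\C^n$ cancel up to translation, then
$$|\Vol\D_1|^{1/n}\le|\Vol\D_2|^{1/n}+\dots+|\Vol\D_N|^{1/n}.$$
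Over a non-archimedean field the sum can be replaced by a maximum. Consequently each volume is integral over the ring generated by the others. For $n=2$ these inequalities describe exactly which absolute values can occur (Example \ref{ex:sharp}).

We then turn to the plane. In Theorem \ref{thm:two} we show that, $2$-adically, every configuration resembles the staircase: its areas have approximate square roots whose sum is zero.

In Theorems \ref{thm:dimension} and \ref{thm:poly} we attach an irreducible area polynomial to every simplicial triangulation of a closed oriented surface. It has the form
$$p=\s^d+2g_1\s^{d-1}+4g_2\s^{d-2}+\dots+2^dg_d,\qquad g_j\in\Z[A_2,\dots,A_N],$$
and it is monic up to sign in every variable. By Theorem \ref{thm:size} it satisfies
$$|p(A)|\le\Bigl(\sum_i\sqrt{|A_i|}\Bigr)^{2d}\qquad\text{for all }A\in\C^N.$$
In particular its coefficients are at most $N^{2d}$ in absolute value, where the positivity conjecture would give $N^d$. The same bound holds for every entry of the area encyclopedia.

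Section \ref{sec:positivity} concerns positivity. Theorem \ref{thm:positive} produces, from any of these relations, a Monsky polynomial with nonnegative coefficients and degree less than $6Nd$. One consequence is a probabilistic form of the theorems of Monsky and Krachun. For each $N$ there is a rule that reads which triangles contain a fixed number of random points and outputs an exactly fair coin toss. The same rule works for every dissection of every balanced polygon into $N$ triangles (Corollary \ref{cor:coin}).

Finally, Theorem \ref{thm:peel} proves the positivity conjecture itself for the \emph{peelable} triangulations of a square. These include the diagonal family of \cite{AP1} and a family whose degrees are the Fibonacci numbers.

\subsection{Further remarks}
We do not prove the positivity conjecture for all triangulations of a square. In the generality of Theorem \ref{thm:positive} some increase in degree is necessary (Example \ref{ex:quartic}), but we do not know whether the factor $6N$ can be replaced by a constant.

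The function used to prove Theorem \ref{thm:main} is a weighted sum of Hadwiger's invariants of translational scissors congruence \cite{HG,JT}. The new point is that the weights can be chosen so that the sum is bounded on $\SL_n$-orbits. The use of cubic graphs is due to Rudenko. Deducing integrality from valuations goes back to Monsky, and it is also the method of \cite{CSW}.

For squares, the monicity and the congruence modulo $2$ in Theorem \ref{thm:poly} are the results of \cite{AP4,AP2} quoted above. For flows over a number field with a $2$-adic absolute value, Krachun proves that $|\s|<\max|A_i|$ unless all the areas vanish. Theorem \ref{thm:two} gives the sharp bound $|\s|\le|2|\max|A_i|$ by a different argument.

\section{Closed families and flows}\label{sec:flows}

Let $K$ be a field. A \emph{simplex} in $K^n$ is any tuple $\D=(v_0,\dots,v_n)$ of points. Its $i$th \emph{facet} $\partial_i\D$ is obtained by omitting $v_i$. We put
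$$\Vol\D=\det(v_1-v_0,\dots,v_n-v_0).$$
All our relations are homogeneous, so we drop the usual factor $1/n!$.

\begin{defn}[Closed family]
Let $n\ge2$. Simplices $\D_1,\dots,\D_N$ in $K^n$ form a \emph{closed family} if
$$\sum_j\sum_i(-1)^i[\partial_i\D_j]=0.$$
This sum is taken in the abelian group generated by symbols $[F]$, one for each $n$-tuple $F$ of points, where translating $F$ leaves $[F]$ unchanged and permuting $F$ multiplies $[F]$ by the sign of the permutation.
\end{defn}

For example, a triangulation of the torus $\R^n/\Z^n$ gives a closed family. The family remains closed when the vertices and the periods are moved arbitrarily in $\C^n$.

In the plane we describe closed families by graphs. A \emph{cubic graph} $\G$ will be a finite graph without loops, possibly with multiple edges, in which each vertex has three incident edges in a chosen cyclic order. The dual graph of a triangulated closed oriented surface is an example.

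A \emph{flow} on $\G$ assigns a vector of $K^2$ to each oriented edge. Reversing an edge must negate its vector, and the vectors $e_1,e_2,e_3$ leaving each vertex must add up to zero. These three vectors are the sides of a triangle with \emph{area} $\det(e_1,e_2)$. The triangles of a flow form a closed family.

If $T$ is a triangulation of a square, we identify opposite sides and take the dual graph. Flows on this graph are the same as drawings of $T$ with a parallelogram as boundary, up to translation.

Dissections need not be edge-to-edge, so they require one more step. Call a list of nondegenerate triangles \emph{balanced} if, in each direction, their oriented sides add up to zero. The triangles in a dissection of a balanced polygon, oriented counterclockwise, form a balanced list, because the interior segments cancel. The \emph{pattern} of a balanced list of $N$ triangles is the partition of its $3N$ sides into parallel classes.

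\begin{lem}\label{lem:pattern}
For each pattern there is a $3$-edge-connected cubic graph with $N$ marked vertices that has the following property. Every balanced list with this pattern is the list of triangles at the marked vertices of a flow whose other areas are all zero.
\end{lem}

\begin{proof}
Start with one marked vertex for each triangle. Each parallel class has some number $r\ge2$ of sides. Introduce a cycle of length $r$ for the class, and join its vertices to the corresponding marked vertices. The sides in the class add up to zero, so their partial sums extend them to a flow along this cycle. All vectors at the new vertices are parallel.

Subdividing an edge and attaching an edge carrying the zero vector creates a vertex of area zero. We first use such edges to make the graph connected. We then subdivide every edge twice, and join the subdivision vertices bijectively to the vertices of a new cycle $Y$. The joining edges and the edges of $Y$ carry zero.

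Suppose the result has a cut with at most two edges. If the cut meets $Y$, then it consists of two edges of $Y$. This is impossible, since the graph stays connected when all edges of $Y$ are deleted. So $Y$ lies on one side of the cut. This is also impossible, since every other vertex is joined to $Y$ by three edge-disjoint paths.
\end{proof}

\section{The triangle inequality}\label{sec:inequality}

In this section $K$ is either $\C$ or an algebraically closed field with a non-archimedean absolute value. Absolute values extend to algebraic closures, so the second case covers every non-archimedean field.

\begin{thm}\label{thm:main}
Let $\D_1,\dots,\D_N$ be a closed family in $K^n$, where $N\ge2$.
\begin{enumerate}
\item[(a)] If $K=\C$, then $|\Vol\D_1|^{1/n}\le\sum_{j\ge2}|\Vol\D_j|^{1/n}$.
\item[(b)] If $K$ is non-archimedean, then $|\Vol\D_1|\le\max_{j\ge2}|\Vol\D_j|$.
\end{enumerate}
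\end{thm}

We will construct a nonzero function on simplices that sums to zero over closed families and is bounded by a constant times $|\Vol|^{1/n}$. Taking a supremum over $\SL_n(K)$ will then remove the constant.

We use the maximum norm $\|\cdot\|$ for vectors, for tuples of vectors, and for the coefficients of linear forms. A tuple of points is \emph{flat} if it is affinely dependent. The \emph{width} $w(F)$ of a tuple $F$ is its distance from the set of flat tuples of the same length. Thus $w(F)=0$ exactly when $F$ is flat.

Let $E$ be the matrix whose columns are the edge vectors $v_j-v_0$ of $F$. Then
\begin{equation}\label{eq:width}
\|Ec\|\ge w(F)\,\|c\|\qquad\text{for every vector }c.
\end{equation}
Indeed, if $|c_j|=\|c\|>0$, then replacing $v_j$ by $v_j-Ec/c_j$ makes $F$ flat.

Now let $F$ be a non-flat $n$-tuple in $K^n$, with $n\ge2$. Let $\nu=(\nu_1,\dots,\nu_n)$ be a linear form of norm $1$ that vanishes on its edge vectors, and put $t(F)=\max_{j<n}|\nu_j|$. Over $\C$ we define $g(F)=1-t(F)$. In the non-archimedean case we define $g(F)=1$ if $t(F)<1$, and $g(F)=0$ otherwise. In both cases $g(F)\in K$ depends only on the direction of the hyperplane spanned by $F$, and $|g(F)|\le1$.

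\begin{lem}\label{lem:g}
If $F$ and $F'$ are non-flat $n$-tuples in $K^n$, then
$$|g(F)-g(F')|\le 4n^2\,\|F-F'\|/w(F).$$
\end{lem}

\begin{proof}
Put $\eta=2n^2\|F-F'\|/w(F)$. Every $y\in\ker\nu$ has the form $Ec$, and $\nu'(y)=\nu'((E-E')c)$. By \eqref{eq:width} it follows that $|\nu'(y)|\le\eta\|y\|$.

Scale $\nu$ so that $\nu_k=1$ for some $k$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis. Taking $y=\varepsilon_j-\nu_j\varepsilon_k$ for each $j\ne k$ gives
$$\|\nu'-\nu'_k\nu\|\le\eta.$$
Over $\C$ this implies $\bigl|1-|\nu_k'|\bigr|\le\eta$, and hence $|t(F)-t(F')|\le2\eta$. In the non-archimedean case there is nothing to prove if $\eta\ge1$. If $\eta<1$, then $|\nu'_k|=1$, and $t(F)<1$ if and only if $t(F')<1$.
\end{proof}

We define functions $\Psi_n$ on simplices in $K^n$ recursively. Put $\Psi_1(v_0,v_1)=v_1-v_0$. For $n\ge2$, let $\pi:K^n\to K^{n-1}$ forget the last coordinate, and put
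$$h(F)=\begin{cases}g(F)\,\Psi_{n-1}(\pi F)&\text{if $F$ is not flat,}\\0&\text{if $F$ is flat,}\end{cases}
\qquad\qquad
\Psi_n(\D)=\sum_{i=0}^n(-1)^ih(\partial_i\D).$$

By induction, $h$ and $\Psi_n$ are alternating, invariant under translation, and homogeneous of degree one. In particular $\Psi_n$ sums to zero over every closed family. Since $\Psi_n$ is a coboundary, including when $n=1$, it also satisfies
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{n+1}(-1)^i\,\Psi_n(v_0,\dots,\widehat{v_i},\dots,v_{n+1})=0.
\end{equation}

\begin{lem}\label{lem:psi}
The function $\Psi_n$ is Lipschitz, vanishes on flat simplices, and equals $\pm1$ on the standard simplex $\D_0=(0,\varepsilon_1,\dots,\varepsilon_n)$.
\end{lem}

\begin{proof}
This is clear for $n=1$. Let $n\ge2$, and let $L$ be a Lipschitz constant for $\Psi_{n-1}$. Flat tuples project to flat tuples, so
$$|\Psi_{n-1}(\pi F)|\le L\,w(F).$$
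If $F$ and $F'$ are both non-flat, this bound cancels the denominator in Lemma \ref{lem:g}:
\begin{align*}
|h(F)-h(F')|&\le|g(F)-g(F')|\,|\Psi_{n-1}(\pi F)|+|\Psi_{n-1}(\pi F)-\Psi_{n-1}(\pi F')|\\
&\le(4n^2+1)L\,\|F-F'\|.
\end{align*}
If $F'$ is flat, then $|h(F)-h(F')|\le L\,w(F)\le L\|F-F'\|$. So $h$ is Lipschitz, and therefore $\Psi_n$ is too.

Suppose $\D$ is flat, and choose a hyperplane containing it. Let $g_0$ be the value of $g$ on tuples spanning this hyperplane. Then $h(\partial_i\D)=g_0\Psi_{n-1}(\pi\partial_i\D)$ for every $i$, both sides being zero when the facet is flat. Hence $\Psi_n(\D)=0$, by \eqref{eq:cocycle} for $\Psi_{n-1}$.

Finally, $g$ equals $1$ on the facet $\partial_n\D_0$ and $0$ on the other facets of $\D_0$. Since $\pi\partial_n\D_0$ is the standard simplex of $K^{n-1}$, we get $\Psi_n(\D_0)=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
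Let $\D$ be a non-flat simplex with edge matrix $E$. By \eqref{eq:width}, the entries of $E^{-1}$ have absolute value at most $1/w(\D)$. Expanding $\det E^{-1}$ gives $w(\D)^n\le n!\,|\Vol\D|$. By Lemma \ref{lem:psi}, $|\Psi_n(\D)|$ is at most a constant times $w(\D)$. Therefore
$$M(\D)=\sup_{\gamma\in\SL_n(K)}|\Psi_n(\gamma\D)|$$
is finite. Moreover $M(\D_0)\ge1$.

Choose $\lambda\in K$ with $\lambda^n=\Vol\D$. Then $E/\lambda\in\SL_n(K)$, and $\D$ is a translate of $\lambda\,(E/\lambda)\D_0$. Hence
\begin{equation}\label{eq:M}
M(\D)=|\Vol\D|^{1/n}\,M(\D_0).
\end{equation}
This also holds for flat simplices, where both sides vanish.

For each $\gamma\in\SL_n(K)$ the family $\gamma\D_1,\dots,\gamma\D_N$ is closed, so
$$\Psi_n(\gamma\D_1)=-\sum_{j\ge2}\Psi_n(\gamma\D_j).$$
Taking suprema gives $M(\D_1)\le\sum_{j\ge2}M(\D_j)$ over $\C$, and $M(\D_1)\le\max_{j\ge2}M(\D_j)$ in the non-archimedean case. The theorem now follows from \eqref{eq:M}.
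\end{proof}

We will use the following standard criterion twice. Let $\mathbf F$ be a finitely generated extension of $\Q$, let $S\subset\mathbf F$ be a finitely generated subring, and let $a\in\mathbf F$. \emph{If $|a|\le1$ for every non-archimedean absolute value on $\mathbf F$ that is bounded by $1$ on $S$, then $a$ is integral over $S$.} Indeed, if $a$ is not integral, then $1/a$ lies in a maximal ideal of $S[1/a]$. The localization at this ideal is dominated by a discrete valuation ring of $\mathbf F$ \cite[Tag 00PH]{stacks}, and the corresponding absolute value has $|a|>1$.

Part (b) of the theorem therefore gives the following.

\begin{cor}\label{cor:integral}
For any closed family over a field of characteristic zero, $\Vol\D_1$ is integral over $\Z[\Vol\D_2,\dots,\Vol\D_N]$. \qed
\end{cor}

\section{Square roots at the prime 2}\label{sec:two}

Let $K$ be algebraically closed and non-archimedean, with $|2|<1$. The set
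$$U=\{u\in K:|u-1|\le|2|\}$$
is a multiplicative group, and it contains $-1$.

\begin{thm}\label{thm:two}
Let $A_1,\dots,A_N$ be the areas of a flow over $K$. There are $r_1,\dots,r_N\in K$ such that
$$r_1+\dots+r_N=0\qquad\text{and}\qquad r_i^2\in A_iU\quad\text{for all }i.$$
Consequently $|A_1+\dots+A_N|\le|2|\max_i|A_i|$.
\end{thm}

\begin{lem}\label{lem:root}
For every finite set $Z\subset K$ there is a function $\rho:Z\to K$ such that
$$(\rho(z)-\rho(z'))^2\in(z-z')U\qquad\text{for all }z,z'\in Z.$$
\end{lem}

\begin{proof}
We add the points one at a time, giving the first the value $0$. Given a new point $z$, let $z'$ be a nearest old point. Put $\rho(z)=\rho(z')+a$, where $a^2=z-z'$.

Let $z''$ be any old point, and put $b=\rho(z')-\rho(z'')$. By the choice of $z'$, both $|a|^2=|z-z'|$ and $|b|^2=|z'-z''|$ are at most $|z-z''|$. Hence
$$(a+b)^2-(z-z'')=2ab+\bigl(b^2-(z'-z'')\bigr)$$
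has absolute value at most $|2||z-z''|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
After applying an element of $\SL_2(K)$, we may assume that every nonzero vector of the flow has the form $(x,zx)$. Apply Lemma \ref{lem:root} to the set of slopes $z$. Give the vector $(x,zx)$ the weight $x\rho(z)$, and give the zero vector the weight $0$. Let $r_i$ be the total weight of the sides of the $i$th triangle. Opposite vectors have opposite weights, so $\sum r_i=0$. If $A_i=0$, then the three sides are parallel and $r_i=0$.

Consider a triangle with area $A\ne0$, sides $(x_k,z_kx_k)$, and total weight $r$. Its slopes are distinct and its sides add up to zero, so for some $c$ we have
$$(x_1,x_2,x_3)=c\,(z_2-z_3,\ z_3-z_1,\ z_1-z_2),\qquad A=\pm c^2(z_1-z_2)(z_1-z_3)(z_2-z_3).$$
Number the sides so that $|z_2-z_3|\le|z_1-z_3|=|z_1-z_2|$. Put $a=\rho(z_1)-\rho(z_3)$ and $b=\rho(z_2)-\rho(z_3)$, so that $|b|\le|a|=|a-b|$. For suitable $u,u'\in U$,
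$$r=x_1a+x_2b=cab\,(bu-au')\ \in\ cab\,(b-a)\,U.$$
Squaring and using Lemma \ref{lem:root} gives $r^2\in AU$.

The last assertion follows from $\sum A_i=\sum(A_i-r_i^2)-2\sum_{i<j}r_ir_j$.
\end{proof}

\section{The area polynomial of a surface}\label{sec:poly}

Let $\G$ be a cubic graph with $N$ vertices. The complex flows on $\G$ form a vector space. In coordinates given by a basis of the integer flows, the areas are quadratic forms with integer coefficients. Let $V(\G)\subset\C^N$ be the closure of the image of the resulting area map. It is an irreducible cone defined over $\Q$. The image is constructible, so its Zariski and Euclidean closures agree.

By Theorem \ref{thm:main}, every point of $V(\G)$ satisfies
\begin{equation}\label{eq:polygon}
\sqrt{|A_i|}\le\sum_{j\ne i}\sqrt{|A_j|}\qquad\text{for all }i.
\end{equation}
In particular $V(\G)\ne\C^N$.

\begin{thm}\label{thm:dimension}
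If $\G$ is $3$-edge-connected, then $V(\G)$ is a hypersurface.
\end{thm}

This applies to the dual graph of any simplicial triangulation of a connected closed oriented surface. The proof is dual to the edge contraction argument of \cite{AP1}.

\begin{proof}
We show by induction that the differential of the area map has rank $N-1$ at some flow. This is clear for the graph with two vertices and three edges. By a theorem of Tutte \cite{tutte}, every other $3$-edge-connected cubic graph $\G$ arises from a smaller one $\G'$ by subdividing two distinct edges $e_1,e_2$ and joining the new vertices by an edge $e$.

Each of $e_1,e_2$ lies on a cycle of $\G'$ that avoids the other. So for a general flow $\phi$ on $\G'$ the vectors $\phi(e_1)$ and $\phi(e_2)$ are independent, and by induction the differential at $\phi$ has rank $N-3$. Regard $\phi$ as a flow on $\G$ with $\phi(e)=0$.

A variation $\dot\phi$ changes the two new areas at the rates $\pm\det(\phi(e_k),\dot\phi(e))$, for $k=1,2$. Since $e$ lies on a cycle, these two rates can be prescribed arbitrarily. The variations with $\dot\phi(e)=0$ fix the new areas and contribute rank $N-3$ on the old ones. The total rank is therefore at least $N-1$.
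\end{proof}

\begin{defn}[Area polynomial]
If $V(\G)$ is a hypersurface, its \emph{area polynomial} $p(\G)$ is its irreducible equation, scaled to have coprime integer coefficients. It is defined up to sign.
\end{defn}

For the graph of a triangulated square $T$, this is the polynomial $p(T)$ of \cite{AP1}. It is convenient to isolate the properties that survive when triangles degenerate.

\begin{defn}[Admissible polynomial]
A homogeneous polynomial $q\in\Z[A_1,\dots,A_N]$ of degree $d\ge1$ is \emph{admissible} if
\begin{enumerate}
\item each $A_i^d$ has coefficient $\pm1$;
\item $q\equiv\s^d\pmod2$;
\item every complex zero of $q$ satisfies \eqref{eq:polygon}.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:poly}
Every area polynomial $p(\G)$ is admissible. Moreover,
\begin{equation}\label{eq:form}
\pm p(\G)=\s^d+2g_1\s^{d-1}+\dots+2^dg_d\qquad\text{with }g_j\in\Z[A_2,\dots,A_N].
\end{equation}
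\end{thm}

\begin{proof}
Property (3) has been noted already. For the rest, consider the flow whose coordinates are independent indeterminates, and let $S$ be the ring generated by its areas $A_2,\dots,A_N$. By Corollary \ref{cor:integral}, $A_1$ is integral over $S$. Since $\dim V(\G)=N-1$, it follows that $S$ is a polynomial ring in $N-1$ variables.

Take any non-archimedean absolute value bounded by $1$ on $S$. Then $|A_1|\le1$ as well. We have $|\s|\le|2|$, trivially if $|2|=1$ and by Theorem \ref{thm:two} otherwise. So $\s/2$ is integral over $S$. As $S$ is integrally closed, the minimal polynomial $X^d+g_1X^{d-1}+\dots+g_d$ of $\s/2$ over the fraction field of $S$ has its coefficients in $S$.

The right side of \eqref{eq:form} is then irreducible over $\Q$, is monic in $A_1$, and vanishes on $V(\G)$. Hence it equals $\pm p(\G)$. This proves \eqref{eq:form} and (2). Applying the argument to each variable in turn proves (1).
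\end{proof}

Admissibility is preserved by taking products and by setting some, but not all, of the variables to zero. It also passes to nonconstant factors in $\Z[A_1,\dots,A_N]$; for (2) this uses unique factorization modulo $2$.

\begin{cor}\label{cor:admissible}
\begin{enumerate}
\item[(a)] Every irreducible factor of a specialization of an area polynomial is admissible. This includes every entry of the area encyclopedia of \cite{AP3}.
\item[(b)] For each $N\ge2$ there is an admissible polynomial that vanishes on the areas of every balanced list of $N$ triangles in $\C^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. For (b), take the graph given by Lemma \ref{lem:pattern} for each of the finitely many patterns. Specialize its area polynomial to the marked variables, and multiply the results.
\end{proof}

For a multi-index $\alpha$ we write $\alpha!=\prod\alpha_i!$ and $\alpha^\alpha=\prod\alpha_i^{\alpha_i}$, with $0^0=1$.

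\begin{thm}\label{thm:size}
Let $q=\sum c_\alpha A^\alpha$ be admissible of degree $d$. Then
$$|q(A)|\le\Bigl(\sum_i\sqrt{|A_i|}\Bigr)^{2d}\quad\text{on }\C^N,\qquad\text{and}\qquad|c_\alpha|\le\Bigl(\frac{d^d}{\alpha^\alpha}\Bigr)^2\le N^{2d}.$$
Moreover, if $\alpha_i=d-k$ and $\beta$ is obtained from $\alpha$ by deleting $\alpha_i$, then
\begin{equation}\label{eq:coeff}
|c_\alpha|\le\binom dk\Bigl(\frac{k^k}{\beta^\beta}\Bigr)^2.
\end{equation}
\end{thm}

\begin{proof}
Fix the variables other than $A_i$, and put $R=\bigl(\sum_{j\ne i}\sqrt{|A_j|}\bigr)^2$. By (1) and (3), $\pm q$ is a monic polynomial in $A_i$ whose roots have absolute value at most $R$. Thus $|q|\le(|A_i|+R)^d$, which gives the first bound. Also, the coefficient of $A_i^{d-k}$ has absolute value at most $\binom dkR^k$.

Cauchy's estimate on the torus $|A_j|=\alpha_j^2$, applied to $q$ and to this coefficient, gives the two bounds on $c_\alpha$. The inequality $d^d/\alpha^\alpha\le N^d$ follows from the concavity of the logarithm.
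\end{proof}

\section{Positivity}\label{sec:positivity}

We first prove a form of positivity that holds for all of our relations.

\begin{thm}\label{thm:positive}
Let $q$ be admissible of degree $d$ in $N\ge2$ variables. There is a homogeneous integer polynomial $f$ of degree $D<6Nd$ such that $f$ and $\s^D-f$ have nonnegative coefficients, and $f=\frac12\s^D$ wherever $q=0$.
\end{thm}

\begin{proof}
Let $m$ be the least power of $2$ with $m\ge\mathrm e\,(N-1)d$, and put $D=d+m$. Then $m>d$ and $D<6Nd$. Set
$$\tilde q=q\cdot(A_1^m+\dots+A_N^m).$$
Since $m$ is a power of $2$, we have $\tilde q\equiv\s^D\pmod2$. It suffices to show that $\tilde q$ is small, for then $f=\frac12(\s^D+\tilde q)$ has all the required properties.

Because $m>d$, each monomial of $\tilde q$ has a unique expression $A_i^mA^\alpha$, and its coefficient is $c_\alpha$. Define $k$ and $\beta$ as in \eqref{eq:coeff}. The coefficient of this monomial in $\s^D$ is
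$$\frac{D!}{(D-k)!\,\beta!}\ge\frac{m^k}{\beta!}.$$
On the other hand, \eqref{eq:coeff} gives
\[
|c_\alpha|\le d^k\cdot\frac{k^k}{k!}\cdot\frac{k^k}{\beta^\beta}\cdot\frac1{\beta^\beta}
\le\frac{d^k\,\mathrm e^k\,(N-1)^k}{\beta!}\le\frac{m^k}{\beta!}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:coin}
For each $N\ge2$ there are an integer $D$ and a set of words $W\subset\{1,\dots,N\}^D$ with the following property. Dissect any balanced polygon into triangles numbered $1,\dots,N$. Choose $D$ independent uniform points in the polygon, and record the numbers of the triangles containing them. Then the resulting word lies in $W$ with probability exactly $1/2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:positive} to the polynomial of Corollary \ref{cor:admissible}(b), obtaining $f=\sum f_\alpha A^\alpha$. Since $0\le f_\alpha\le D!/\alpha!$, we can choose $f_\alpha$ words in which each letter $i$ occurs $\alpha_i$ times. Let $W$ be the set of all chosen words. The probability in question is $f/\s^D=1/2$.
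\end{proof}

When the areas are equal, the corollary says that $|W|=N^D/2$, so $N$ is even.

We now return to squares, and describe a class for which no increase in degree is needed. Let $T'$ be a triangulation of a quadrilateral with corners $P',Q,R,S$. To \emph{add a corner} at $P'$ is to attach a new vertex $P$ and the two triangles $SPP'$ and $PQP'$, as in Figure \ref{fig:corner}. The result $T$ has corners $P,Q,R,S$. This may be done at any of the four corners.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\fill[gray!25] (1.1,1.1)--(3,0)--(3,3)--(0,3)--cycle;
\draw (0,0) node[anchor=north east]{$P$}--(3,0) node[anchor=north west]{$Q$}--(3,3) node[anchor=south west]{$R$}--(0,3) node[anchor=south east]{$S$}--cycle;
\draw (0,3)--(1.1,1.1)--(3,0);
\draw (0,0)--(1.1,1.1) node[anchor=south west]{$P'$};
\draw (.4,1.2) node{$A$};
\draw (1.2,.4) node{$B$};
\draw (2.2,2.2) node{$T'$};
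\end{tikzpicture}
\caption{Adding a corner.}
\label{fig:corner}
\end{center}
\end{figure}

\begin{defn}[Peelable]
A triangulation of a quadrilateral is \emph{peelable} if it is obtained by adding corners, zero or more times, to a triangulation that has an edge joining two opposite corners.
\end{defn}

\begin{thm}\label{thm:peel}
If $T$ is peelable, then $p(T)$ is small.
\end{thm}

Subdividing a triangle replaces one variable of $p(T)$ by a sum \cite{AP1}. So the theorem also covers all subdivisions of peelable triangulations.

For the induction we allow the boundary to be any quadrilateral. Write $[XYZ]$ for the area of the oriented triangle $XYZ$, and put
$$u=[PQR]-[RSP],\qquad v=[QRS]-[SPQ].$$
Both vanish on parallelograms. Rotating the names of the corners exchanges $u$ and $v$ up to sign.

Suppose $T$ is obtained from $T'$ as in Figure \ref{fig:corner}, and use primes for the quantities of $T'$. Put $A=[SPP']$, $B=[PQP']$ and $s=A+B$. Then $\s=\s'+s$ and $v'=v+s$. Barycentric coordinates give $[SPQ]\,P'=[SP'Q]\,P+AQ+BS$, and hence
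$$[SPQ]\,[P'QR]=[SP'Q]\,[PQR]+B\,[QRS].$$
Put $L=\s-v=2[SPQ]$ and $L'=\s'-s-v=2[SP'Q]$. The last equation reads $L(\s'+u')=L'(\s+u)+2B(\s+v)$, which simplifies to
\begin{equation}\label{eq:move}
Lu'=H,\qquad\text{where }H=L'u+(\s+v)(B-A).
\end{equation}

\begin{lem}\label{lem:quad}
For each peelable $T$ there are integers $k,l\ge0$ and an integer polynomial $F$ in $u$, $v$ and the areas with the following properties. It is irreducible over $\Q$, it vanishes on all drawings of $T$ with arbitrary boundary, it contains $u^kv^l$ with coefficient $\pm1$, and
$$F\ll(u+\s)^k(v+\s)^l.$$
Adding a corner at $P$ or $R$ changes $(k,l)$ to $(k,k+l)$. Adding one at $Q$ or $S$ changes it to $(k+l,l)$.
\end{lem}

\begin{proof}
If $T$ contains the edge $PR$, then $u$ is a signed sum of the areas, and we take this linear relation with $(k,l)=(1,0)$. The edge $QS$ gives $(0,1)$ in the same way.

By symmetry it remains to treat Figure \ref{fig:corner}. Let $F'(u',v')$ be the polynomial of $T'$, with exponents $k,l$; we suppress the areas of $T'$ from the notation. Define
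$$F=L^k\,F'(H/L,\ v+s).$$
This is an integer polynomial, and by \eqref{eq:move} it vanishes on all drawings of $T$. When all the area variables are set to zero it becomes $\pm u^kv^{k+l}$.

We have $L\ll v+\s$ and $H\ll(v+\s)(u+s)$. Therefore
$$F\ll\bigl((v+\s)(u+s)+(v+\s)\s'\bigr)^k\,(v+s+\s')^l=(u+\s)^k(v+\s)^{k+l}.$$

It remains to prove irreducibility. The substitution $(u',v')=(H/L,v+s)$ is invertible once $L$ and $L'$ are inverted. The polynomial $F'$ is not proportional to $L=\s'+2s-v'$, since it does not involve $s$. Nor is it proportional to $L'=\s'-v'$, since $[SP'Q]$ does not vanish identically. Thus $F$ is an irreducible polynomial times powers of $L$ and $L'$, and we must exclude these two factors.

Let $c(v')\ne0$ be the coefficient of $(u')^k$ in $F'$. On $L=0$ we have
$$F=c(\s'+2s)\,\bigl(2\s(B-A)-2su\bigr)^k,$$
which is not identically zero. On $L'=0$ we have
$$F=(2s)^k\,F'\bigl(\s'(B-A)/s,\ \s'\bigr).$$
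Here the first argument is algebraically independent of the areas of $T'$. So this expression vanishes identically only if $\s'-v'$ divides $F'$, which we have ruled out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peel}]
If $T$ has an edge joining opposite corners, then $p(T)$ is a signed sum of the areas. Otherwise $T$ arises from a peelable $T'$ as in Figure \ref{fig:corner}. Let $F',k,l$ be given by Lemma \ref{lem:quad} for $T'$.

If the boundary of $T$ is a nondegenerate parallelogram, then $u=v=0$, so $u'=B-A$ and $v'=A+B$. Hence $F'(B-A,\,A+B)$ vanishes on all such drawings. It is irreducible over $\Q$, because the substitution is an invertible linear change of variables. Its coefficient of $B^{k+l}$ is $\pm1$. Therefore
\begin{equation}\label{eq:peel}
\pm p(T)=F'(B-A,\,A+B)\ll(s+\s')^k(s+\s')^l=\s^{k+l}.\qedhere
\end{equation}
\end{proof}

\section{Examples}\label{sec:examples}

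\begin{example}[Sharpness]\label{ex:sharp}
Take nonzero complex numbers $x_1,\dots,x_N$ with sum zero, and scale a fixed triangle of area $1$ by each of them. The result is a balanced list with areas $x_i^2$. Any positive numbers, each at most the sum of the others, are the side lengths $|x_i|$ of a closed polygon. Thus \eqref{eq:polygon} describes exactly which tuples $(|A_1|,\dots,|A_N|)$ come from balanced lists.

For real dissections, \eqref{eq:polygon} and the Cauchy--Schwarz inequality give the following statement. If a balanced polygon is cut into $N$ triangles, then no triangle covers more than $1-1/N$ of it. The staircase with equal steps attains this bound.
\end{example}

\begin{example}[A relation that is not small]\label{ex:quartic}
The areas of the staircase in Figure \ref{fig:stairs} satisfy $q=0$, where
$$q=\prod_{\pm}\bigl(\sqrt{A_1}\pm\sqrt{A_2}\pm\sqrt{A_3}\pm\sqrt{A_4}\bigr)
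=\Bigl(\sum_iA_i^2-2\sum_{i<j}A_iA_j\Bigr)^2-64A_1A_2A_3A_4.$$
(Compare the quartic in the fourth volume of \cite{AP3}.) This polynomial is irreducible, since sign changes permute the eight factors transitively. It divides the polynomial of Corollary \ref{cor:admissible}(b), so it is admissible.

The coefficient of $A_1A_2A_3A_4$ is $-40$ in $q$ and $24$ in $\s^4$. If Theorem \ref{thm:positive} held here with $D=4$, then $2f-\s^4$ would be a small nonzero integer multiple of $q$. So one cannot always take $D=d$.
\end{example}

\begin{example}[Fibonacci degrees]
Start with the square cut along $PR$, for which $(k,l)=(1,0)$. Adding $n$ corners, always at $P$, gives the diagonal case $T_n$ of \cite{AP1}, and \eqref{eq:peel} recovers its degree $n$.

If we add corners alternately at $P$ and $Q$, the pairs $(k,l)$ are instead
$$(1,0),\ (1,1),\ (2,1),\ (2,3),\ (5,3),\ (5,8),\ \dots.$$
By \eqref{eq:peel}, the triangulations with $1,2,3,4,5,6,\dots$ interior vertices in this sequence have small area polynomials of degrees exactly $1,2,3,5,8,13,\dots$.
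\end{example}

\begin{example}[Galois conjugates of a trapezoid]
The inequality over $\C$ also constrains real dissections through their Galois conjugates. Let $a>0$ with $a\ne1$, and suppose the trapezoid with vertices $(0,0)$, $(a,0)$, $(1,1)$, $(0,1)$ is cut into $N$ triangles of equal area. In our normalization each area is $(a+1)/N$. Adjoining the triangle with sides $(1-a,0)$, $(a-1,-1)$, $(0,1)$, whose area is $a-1$, gives a balanced list.

The list stays balanced under any field automorphism $\tau$ of $\C$. So \eqref{eq:polygon} gives
$$N\ge\left|\frac{\tau(a)-1}{\tau(a)+1}\right|.$$
This recovers the theorem of Kasimatis and Stein \cite{KS} that $a$ must be algebraic. It also gives a quantitative obstruction: if some conjugate of $a$ lies within $\epsilon$ of $-1$, then every equidissection of the trapezoid has at least $2/\epsilon-1$ triangles.
\end{example}

\end{document}
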